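\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}
\def\bC{\mathbf C}
\def\bI{\mathbf I}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Non-separating spheres and the knot complement problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a null-homologous knot with irreducible complement in a closed
$3$--manifold with $b_1>0$. Suppose some surgery on $K$, possibly the trivial
one, is a connected sum of copies of $S^1\times S^2$ and a rational homology
sphere. We prove that the $\frac1n$--surgeries on $K$ are pairwise distinct as
oriented manifolds. In particular, $K$ is determined by its oriented complement.
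\end{abstract}

\section{Introduction}

All $3$--manifolds in this paper are connected and oriented. The symbol $\cong$
between them denotes an orientation-preserving homeomorphism. If $K$ is a
null-homologous knot in $Y$, we write $Y_r(K)$ for the result of $r$--surgery,
so that $Y_\infty(K)=Y$.

Gordon's cosmetic surgery conjecture \cite{Gordon} concerns knots whose exterior
is irreducible and is not a solid torus. It predicts that surgeries along
inequivalent slopes never give the same oriented manifold. For knots in $S^3$,
Ni--Wu \cite{NiWu} and Hanselman \cite{Han} reduced it to the slopes $\pm2$ and
$\pm\frac1n$. Daemi, Lidman and Miller Eismeier \cite{DLME} excluded
$\pm\frac1n$, and the preprint \cite{OpenAI} treats $\pm2$. For recent progress
in rational homology spheres, see Lee \cite{Lee}.

For manifolds with a non-separating sphere, the general result is the following
theorem from \cite{Ni}.

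\begin{thm*}[Ni]
Let $K$ be a null-homologous knot with irreducible complement in a closed
$3$--manifold $Y$ containing a non-separating sphere. If $r,s\in\mathbb Q$ and
$Y_r(K)\cong\pm Y_s(K)$, then $r=\pm s$.
\end{thm*}

Ni compares the ranks of twisted Heegaard Floer groups. These ranks agree for
$r$ and $-r$, so the problem left open is to separate opposite slopes. Ichihara,
Jong and Tsutsumi \cite{IJT} do this for certain knots in $S^1\times S^2$, using
the Casson--Walker--Lescop invariant and a nonzero coefficient of a Conway
polynomial. We will separate $\frac1n$ from $-\frac1n$ with no such condition on
the knot.

\begin{defn}
A closed $3$--manifold is {\it sphere-generated} if it is the connected sum of a
rational homology sphere and at least one copy of $S^1\times S^2$.
\end{defn}

For example, every manifold with $b_1=1$ which contains a non-separating sphere
is sphere-generated. In our main theorem the spheres may appear either in the
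ambient manifold or in any surgery on the knot.

\begin{thm}\label{thm:Main}
Let $Y$ be a closed $3$--manifold with $b_1(Y)>0$, and let $K\subset Y$ be a
null-homologous knot with irreducible complement. Suppose $Y_t(K)$ is
sphere-generated for some $t\in\mathbb Q\cup\{\infty\}$. If $m,n\in\mathbb Z$
and $Y_{1/m}(K)\cong Y_{1/n}(K)$, then $m=n$.
\end{thm}

The first consequence is the oriented knot complement conjecture for these knots.

\begin{cor}\label{cor:Complement}
Let $K\subset Y$ be as in Theorem~\ref{thm:Main}, and let $K'\subset Y$ be any
knot. Then every orientation-preserving homeomorphism between the exteriors of
$K$ and $K'$ extends to a homeomorphism $(Y,K)\to(Y,K')$.
\end{cor}

The second consequence sharpens Ni's theorem.

\begin{cor}\label{cor:Cosmetic}
Let $K$ be a null-homologous knot with irreducible complement in a
sphere-generated manifold $Y$. If $Y_r(K)\cong Y_s(K)$ and $r\ne s$, then
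$\{r,s\}=\{\pm\frac pq\}$ with $p,q$ coprime and $p\ge2$.
\end{cor}

These results fall short of the cosmetic surgery conjecture in Ni's setting in
two ways. We do not exclude the slopes $\pm\frac pq$ with $p\ge2$. We also do not
treat manifolds in which spheres generate only part of the second homology.

The method is adapted from \cite{DLME}. That paper introduced a numerical
invariant combining the Chern--Simons functional with the Floer grading. It also
observed that the chain homotopy in an exact triangle becomes an isomorphism
lowering this invariant when one vertex vanishes. Besides knots in $S^3$, it
treats knots in homology spheres whose zero surgery is $S^1\times S^2$. Here we
use admissible bundles, for which a non-separating sphere makes the instanton
complex vanish, in parallel with the vanishing of twisted Heegaard Floer homology
in \cite{Ni}. The vanishing vertex can then lie at any slope. When it lies
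halfway between two consecutive slopes $\frac1n$, we need an additional
null-homotopy, constructed in Lemma~\ref{lem:Null}.

Section~2 defines the numerical invariant. Section~3 recalls the exact triangles
and computes the rank of instanton homology for every filling. Section~4 proves
the theorem and its corollaries.

\section{Preliminaries on instanton homology}

We use coefficients in $\mathbb F=\mathbb Z/2$. A general reference for this
section is \cite{Don}.

\subsection{Admissible pairs}

Let $N$ be a closed $3$--manifold. A class $w\in H_1(N;\mathbb F)$ is
{\it admissible} if it has odd intersection with some closed oriented surface.
Fix a $U(2)$--bundle on $N$ whose first Chern class is dual to $w$ modulo $2$.
No projectively flat connection on this bundle is reducible.

After choosing a metric and a small generic holonomy perturbation $\pi$, one
obtains Floer's complex $C(N,w)$. It has finitely many generators, the critical
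points of the perturbed Chern--Simons functional modulo determinant-one gauge
transformations. Its homology is denoted by $I(N,w)$.

We need the following theorem of Kronheimer and Mrowka
\cite[Theorem~7.21]{KM}; see also \cite[Section~2]{DS}. It is proved in
characteristic zero, and the universal coefficient theorem gives it over
$\mathbb F$.

\begin{thm}\label{thm:KM}
If $N$ is irreducible and $w$ is admissible, then $I(N,w)\ne0$.
\end{thm}

\subsection{The action of a generator}

Let $A$ be a $U(2)$--connection on an oriented $4$--manifold $X$ with
cylindrical ends, asymptotic to generators on the ends. Let $\mathrm{ind}(A)$ be
the index of the linearized anti-self-duality equation with gauge fixing, and let
$$\kappa(A)=\frac1{8\pi^2}\int_X\mathrm{tr}(F_A^0\wedge F_A^0),$$
where $F^0_A$ is the trace-free part of the curvature. Put
$$e(A)=\mathrm{ind}(A)-8\kappa(A)+\tfrac32\big(\chi(X)+\sigma(X)\big).$$
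The generators are irreducible and nondegenerate, so every term is additive under
gluing. The index formula says that $e(A)=0$ when $X$ is closed.

Given a generator $\alpha$ of $C(N,w)$, extend the bundle over a compact
$4$--manifold with boundary $N$, and choose a connection $A$ asymptotic to
$\alpha$. The {\it action} of $\alpha$ is $a(\alpha)=e(A)$. Gluing two such
extensions to the same cap shows that $a(\alpha)$ does not depend on the choices.

If $W\co N\to N'$ is a cobordism and $A$ is a connection on $W$ from $\alpha$ to
$\beta$, then additivity gives
\begin{equation}\label{eq:Action}
a(\beta)-a(\alpha)=\mathrm{ind}(A)-8\kappa(A)
+\tfrac32\big(\chi(W)+\sigma(W)\big).
\end{equation}

Let $C^{\le x}$ be the span of the generators of action at most $x$. It need not
be a subcomplex.

\begin{defn}
A map between Floer complexes, constructed for arbitrarily small perturbations,
has {\it level} $L$ if the following holds. For every $\epsilon>0$, once the
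perturbations are small enough, the map sends $C^{\le x}$ into
$C^{\le x+L+\epsilon}$ for all $x$.
\end{defn}

Levels add under composition.

\begin{lem}\label{lem:Level}
Suppose $\chi(W)+\sigma(W)=0$.

\noindent{\rm(1)} The cobordism map of $W$ has level $0$. If the bundle on $W$
carries no projectively flat connection, the map has level $-\eta$ for some
$\eta>0$.

\noindent{\rm(2)} The map counting solutions of index $-1$ over a one-parameter
family of metrics on $W$ has level $-1$. The family may end at broken metrics.
\end{lem}
\begin{proof}
An anti-self-dual connection has $\kappa\ge0$. For the perturbed equations, the
usual energy identity bounds $\kappa$ from below by a number which tends to zero
with the perturbations. This bound does not depend on the lengths of the necks,
since on a neck the equation is a gradient flow. Now (2) and the first part of
(1) follow from (\ref{eq:Action}).

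Suppose there are solutions on $W$ with $\kappa\to0$ for a sequence of
perturbations tending to zero. Uhlenbeck compactness then produces a projectively
flat connection on $W$. If no such connection exists, $8\kappa$ is therefore
bounded below by a positive constant for all small perturbations. This proves the
rest of (1).
\end{proof}

\subsection{A numerical invariant}

Suppose $I(N,w)\ne0$. Let $\ell_\pi(N,w)$ be the least $x$ such that every class
in $I(N,w)$ is represented by a cycle in $C^{\le x}$.

Continuation maps are isomorphisms on homology, and they have level $0$ by
Lemma~\ref{lem:Level}. So $|\ell_\pi-\ell_{\pi'}|\to0$ as $\pi,\pi'\to0$, and the
limit
$$\ell(N,w)=\lim_{\pi\to0}\ell_\pi(N,w)\in\mathbb R$$
exists. For the same reason it is independent of the metric. We set
$\ell(N,w)=-\infty$ when $I(N,w)=0$. This is a variant, for admissible bundles,
of the invariant $\ell$ in \cite{DLME}.

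For a finite direct sum of Floer complexes, let $\ell$ be the maximum over the
summands.

\begin{lem}\label{lem:Onto}
Let $C,C_1,\dots,C_k$ be finite direct sums of Floer complexes, and let
$f_i\co C_i\to C$ be chain maps of levels $L_i$. If the images of the $(f_i)_*$
span $H_*(C)$, then
$$\ell(C)\le\max_i\big(\ell(C_i)+L_i\big).$$
\end{lem}
\begin{proof}
Every class is represented by a sum $\sum f_i(z_i)$, where $z_i$ is a cycle in
$C_i^{\le\ell_\pi(C_i)}$. Let the perturbations tend to zero.
\end{proof}

\section{Instanton homology of Dehn fillings}

In this section $M$ is a compact irreducible $3$--manifold whose boundary is a
torus, with $b_1(M)\ge2$. We write slopes as primitive classes in
$H_1(\partial M)$. The distance between two slopes is denoted by $\Delta(r,s)$,
and the filling along $r$ by $M(r)$.

Let $\mathcal W\subset H_1(M;\mathbb F)$ be the set of classes which have odd
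intersection with some closed oriented surface in $M$. Since $b_1(M)\ge2$, there
is a closed non-separating oriented surface in $M$, so $\mathcal W$ is nonempty.
Each $w\in\mathcal W$ is admissible in every filling. Define
$$\bC(r)=\bigoplus_{w\in\mathcal W}C(M(r),w),\qquad
\bI(r)=H_*(\bC(r)),\qquad d(r)=\dim\bI(r).$$

\subsection{Surgery exact triangles}

The bundles at the vertices of a surgery triangle differ by multiples of the
surgery cores. Adding the class of a curve on $\partial M$ permutes $\mathcal W$,
so these differences disappear after summing over $\mathcal W$. On each cobordism
below, the restriction of the bundle to the interior of $M\times[0,1]$ is pulled
back from $M$. All constructions can be made with arbitrarily small perturbations.

The first triangle is Floer's. We use the chain-level form proved by Scaduto
\cite[Theorem~2.1 and Section~5]{Sca}.

\begin{prop}\label{prop:Floer}
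Let $s_0,s_1,s_2$ be the slopes $\infty,0,1$, in this cyclic order, for some
framing of the core of a filling of $M$. Read indices modulo $3$. The
$2$--handle cobordisms induce chain maps $f_i\co\bC(s_i)\to\bC(s_{i+1})$.
One-parameter families of metrics on the composite cobordisms define
null-homotopies $h_i$ of $f_{i+1}f_i$, and
$$(f_i,h_i)\co\bC(s_i)\to\mathrm{Cone}(f_{i+1})$$
is a quasi-isomorphism.
\end{prop}

In a suitable order, any three slopes at pairwise distance one are of this form.
The second triangle is the case $N=2$ of the surgery polygon of Culler, Daemi and
Xie \cite{CDX}.

\begin{prop}\label{prop:CDX}
Suppose $\Delta(u,v)=1$. Attaching $2$--handles along the cores gives cobordisms
$M(u+v)\to M(u)\to M(u-v)$. Choose the sign of $v$ so that the sphere formed by
the first cocore and the second core has square $-2$. Then there are chain maps
$$\bC(u+v)\xrightarrow{\ f\ }\bC(u)\oplus\bC(u)\xrightarrow{\ f'\ }\bC(u-v)$$
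whose components are the maps of these cobordisms for suitable bundles. A
one-parameter family of metrics on the composite defines a null-homotopy $g$ of
$f'f$, and
$$(f,g)\co\bC(u+v)\to\mathrm{Cone}(f')$$
is a quasi-isomorphism.
\end{prop}

We will use two elementary facts about an exact triangle $A\to B\to C\to A$ of
finite-dimensional vector spaces. One always has $\dim B\le\dim A+\dim C$. If
equality holds, then $B\to C$ is onto.

\subsection{A sphere-generated filling}

From now on we assume that $M(\tau)$ is sphere-generated for some slope $\tau$.

\begin{lem}\label{lem:Vanish}
There is no projectively flat connection on $M(\tau)$ for an admissible bundle.
Hence $\bC(\tau)=0$ for small perturbations.
\end{lem}
\begin{proof}
Embedded spheres generate $H_2(M(\tau);\mathbb Z)$. So the adjoint bundle of an
admissible bundle has $w_2\ne0$ on some sphere. But a flat $SO(3)$--bundle on a
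sphere is trivial.
\end{proof}

The next result is the instanton counterpart of \cite[Proposition~5.1]{Ni}. It
makes no assumption on the homology class of the core of $M(\tau)$.

\begin{prop}\label{prop:Rank}
There is an integer $R>0$ such that $d(r)=R\,\Delta(r,\tau)$ for every slope $r$.
\end{prop}
\begin{proof}
Complete $\tau$ to a basis $\tau,\nu$ of $H_1(\partial M)$, and let $y(r)$ be the
coefficient of $\nu$ in $r$. We orient slopes so that $y(r)=\Delta(r,\tau)$.

By Lemma~\ref{lem:Vanish}, $d(\tau)=0$. Apply Proposition~\ref{prop:Floer} to
$\tau$, $\nu+k\tau$ and $\nu+(k+1)\tau$. It shows that $d$ takes a single value
$R$ on the slopes with $y=1$.

Suppose $y(r)\ge2$, and that the formula holds for smaller values of $y$. Write
$r=u+v$ as the sum of its Farey parents, where $\Delta(u,v)=1$ and
$y(u)\ge y(v)\ge1$. The inductive hypothesis applies to $u$, $v$ and $u-v$.
Proposition~\ref{prop:Floer} gives
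$$d(r)\le d(u)+d(v)=R\,y(r),$$
and Proposition~\ref{prop:CDX} gives
$$d(r)\ge2d(u)-d(u-v)=R\,y(r).$$
This proves the formula.

Gordon and Luecke \cite{GL} proved that two reducible fillings of an irreducible
manifold are at distance at most one. So $M(r)$ is irreducible when
$\Delta(r,\tau)=2$. Theorem~\ref{thm:KM} now shows that $R>0$.
\end{proof}

\section{Cosmetic surgery}

Let $K\subset Y$ be as in Theorem~\ref{thm:Main}. Its exterior $M$ satisfies the
hypotheses of Section~3. Let $\mu$ be the meridian and $\lambda$ the
null-homologous longitude. Put
$$r_n=\mu+n\lambda,\qquad N_n=M(r_n)=Y_{1/n}(K),\qquad \ell_n=\ell(\bC(r_n)).$$
Write the sphere-generated slope as $\tau=a\mu+b\lambda$, with $a\ge0$. By
Proposition~\ref{prop:Rank},
\begin{equation}\label{eq:Ranks}
d(r_n)=R\,|an-b|,\qquad d(\lambda)=R\,a.
\end{equation}

\begin{lem}\label{lem:Invariant}
The numbers $d(r_n)$ and $\ell_n$ depend only on the oriented homeomorphism type
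of $N_n$.
\end{lem}
\begin{proof}
The core of $N_n$ is null-homologous. So $H_2(M)\to H_2(N_n)$ is onto, and
$H_1(M;\mathbb F)\to H_1(N_n;\mathbb F)$ is onto and two-to-one. It follows that
$\mathcal W$ is the preimage of the set of all admissible classes of $N_n$. Thus
$\bC(r_n)$ consists of two copies of $C(N_n,w)$ for each admissible $w$. This
description does not refer to the knot.
\end{proof}

Let $W_n\co N_{n+1}\to N_n$ be the $2$--handle cobordism. The handle is attached
along a null-homologous knot with framing $-1$, so $\chi(W_n)=1$ and
$\sigma(W_n)=-1$. Lemma~\ref{lem:Level} therefore applies to the $W_n$, to their
composites and to their blow-ups. The two exact triangles read
\begin{equation}\label{eq:T1}
\bI(\lambda)\to\bI(r_{n+1})\xrightarrow{W_n}\bI(r_n)\to\bI(\lambda),
\end{equation}
\begin{equation}\label{eq:T2}
\bI(r_{n+1})\xrightarrow{W_n}\bI(r_n)\oplus\bI(r_n)
\xrightarrow{W_{n-1}}\bI(r_{n-1})\to\bI(r_{n+1}).
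\end{equation}

We first treat the case in which the zero surgery is sphere-generated.

\begin{prop}\label{prop:Zero}
If $\tau=\pm\lambda$, then every $\ell_n$ is finite and $\ell_n<\ell_{n+1}$.
\end{prop}
\begin{proof}
By (\ref{eq:Ranks}) and (\ref{eq:T1}), $W_n$ induces an isomorphism between
nonzero groups. Suppose one of the bundles on $W_n$ carries a projectively flat
connection. Both $r_n$ and $r_{n+1}$ are null-homotopic in $W_n$, so the adjoint
connection has trivial holonomy on $\partial M$. Its restriction to $M$ therefore
extends to a flat $SO(3)$--connection on $M(\tau)$. This extension has $w_2\ne0$
on a closed oriented surface in $M$, contradicting Lemma~\ref{lem:Vanish}.

So the map has negative level by Lemma~\ref{lem:Level}, and
Lemma~\ref{lem:Onto} gives the inequality.
\end{proof}

When $\tau=r_0+r_1$, we have $d(r_0)=R$ and $d(r_{-1})=3R$. So the two maps
$\bI(r_0)\to\bI(r_{-1})$ in (\ref{eq:T2}) cannot span the target. The following
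lemma will let us control the action of the remaining classes.

\begin{lem}\label{lem:Null}
Suppose $\tau=r_0+r_1$. Then the map $f\co\bC(r_1)\to\bC(r_0)\oplus\bC(r_0)$ of
Proposition~\ref{prop:CDX} has a null-homotopy of level $-1$.
\end{lem}
\begin{proof}
The slopes $r_1,\tau,r_0$ are $1,2,\infty$. Let $X$ be the composite of the
$2$--handle cobordisms
$$N_1\to M(\tau)\to N_0.$$
The first cocore and the second core form a sphere of square $-1$, and blowing it
down gives $W_0$. So $X=W_0\#\overline{\mathbb{CP}}{}^2$, by a diffeomorphism
which is the identity on $M\times[0,1]$ away from a collar of
$\partial M\times[0,1]$.

Each component of $f$ is defined by a bundle on $W_0$. Extend this bundle
trivially over $\overline{\mathbb{CP}}{}^2$. When the connected sum neck is long,
the zero-dimensional moduli spaces of $X$ are identified with those of $W_0$. This
is the usual blow-up formula; see \cite[Proposition~5.2]{KMunknot}.

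The extended bundle is admissible on $M(\tau)$, since it is odd on a closed
oriented surface in $M$. By Lemma~\ref{lem:Vanish}, the moduli spaces are empty
for a metric broken along $M(\tau)$. Join these two metrics by a one-parameter
family. Counting solutions of index $-1$ gives a null-homotopy of the component
of $f$, and it has level $-1$ by Lemma~\ref{lem:Level}.
\end{proof}

\begin{prop}\label{prop:Gap}
Suppose $\tau=r_0$ or $\tau=r_0+r_1$. If $n\le0<m$, then $\ell_m$ is finite and
$$\ell_n\le\ell_m-1.$$
\end{prop}
\begin{proof}
Here $(a,b)$ is $(1,0)$ or $(2,1)$. So $\ell_m$ is finite by (\ref{eq:Ranks}).

For $j\ge1$, (\ref{eq:Ranks}) gives $d(r_{j+1})=d(\lambda)+d(r_j)$. Hence the map
$\bI(r_{j+1})\to\bI(r_j)$ in (\ref{eq:T1}) is onto. It has level $0$, so
Lemma~\ref{lem:Onto} gives
$$\ell_1\le\ell_2\le\ell_3\le\cdots.$$

For $j\le-1$, (\ref{eq:Ranks}) gives $2d(r_j)=d(r_{j+1})+d(r_{j-1})$. Hence the
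map $\bI(r_j)\oplus\bI(r_j)\to\bI(r_{j-1})$ in (\ref{eq:T2}) is onto, and
$$\cdots\le\ell_{-3}\le\ell_{-2}\le\ell_{-1}.$$
It remains to show that $\ell_0$ and $\ell_{-1}$ are at most $\ell_1-1$.

If $\tau=r_0$, then $\ell_0=-\infty$. If $\tau=r_0+r_1$, apply
Proposition~\ref{prop:Floer} to the ordered triple $(r_1,\tau,r_0)$. Since
$\bC(\tau)=0$, the homotopy $h\co\bC(r_1)\to\bC(r_0)$ is a quasi-isomorphism. It
is defined by a family of metrics on $W_0\#\overline{\mathbb{CP}}{}^2$, so it has
level $-1$. In both cases,
\begin{equation}\label{eq:l0}
\ell_0\le\ell_1-1.
\end{equation}

Now let $f,f',g$ be the maps of Proposition~\ref{prop:CDX} for the slopes
$r_1,r_0,r_{-1}$. The map $f'$ has level $0$ and $g$ has level $-1$. The map $f$
has a null-homotopy $k$ of level $-1$: if $\tau=r_0$ we take $k=0$, and otherwise
we use Lemma~\ref{lem:Null}. Put
$$G=g+f'k\co\bC(r_1)\to\bC(r_{-1}).$$
Then $\partial G+G\partial=f'f+f'f=0$, so $G$ is a chain map. It has level $-1$.

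The map $(k,0)$ is a homotopy from $(f,g)$ to $(0,G)$, as maps into
$\mathrm{Cone}(f')$. So the composite
$$\bI(r_1)\xrightarrow{G_*}\bI(r_{-1})\to H_*(\mathrm{Cone}(f'))$$
is an isomorphism. The kernel of the second arrow is the image of $f'_*$. Hence
the images of $G_*$ and $f'_*$ span $\bI(r_{-1})$. By Lemma~\ref{lem:Onto} and
(\ref{eq:l0}),
$$\ell_{-1}\le\max\{\ell_1-1,\ \ell_0\}=\ell_1-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose $N_m\cong N_n$ with $m>n$. By Lemma~\ref{lem:Invariant}, we have
$d(r_m)=d(r_n)$ and $\ell_m=\ell_n$. If $a=0$, this contradicts
Proposition~\ref{prop:Zero}.

If $a>0$, then (\ref{eq:Ranks}) gives $|am-b|=|an-b|$, that is,
$$\frac ba=\frac{m+n}2.$$
Let $j=\lfloor b/a\rfloor$. The core of $N_j$ also satisfies the hypotheses of
the theorem, and replacing $K$ by this core lowers every index by $j$. So we may
assume that $b/a$ is $0$ or $\frac12$. Then $\tau=r_0$ or $\tau=r_0+r_1$, and
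$n\le0<m$. Proposition~\ref{prop:Gap} gives $\ell_n<\ell_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Complement}]
The homeomorphism identifies the meridian of $K'$ with a slope $\frac pq$ on $K$
such that $Y_{p/q}(K)\cong Y$. Since
$H_1(Y_{p/q}(K))\cong H_1(Y)\oplus\mathbb Z/p$, we have $|p|=1$.
Theorem~\ref{thm:Main} then gives $q=0$. So the homeomorphism preserves
meridians, and it extends over the solid tori, taking core to core.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Cosmetic}]
By first homology, the numerators of $r$ and $s$ have the same absolute value
$p$. Only one slope has $p=0$, and Theorem~\ref{thm:Main} with $t=\infty$
excludes $p=1$. So $p\ge2$ and both slopes are finite. Ni's theorem now gives
$s=-r$.
\end{proof}

\end{document}
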